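\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\oP}{\overline{\mathbb P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$~\textbf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Random batch Cucker--Smale model with decaying weights]{Sharp flocking criteria and uniform-in-time error estimates for the random batch Cucker--Smale model with decaying communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

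\begin{abstract}
We study the random batch method (RBM) for the Cucker--Smale (CS) model with a communication weight $\psi$ that decays at infinity. The uniform-in-time error estimates known so far assume $\inf\psi>0$, which excludes the original CS weights. We remove this assumption. Whenever the CS solution flocks, the velocity error is of exact order $(\frac{\tau}{p-1}-\frac{\tau}{N-1})^{1/2}$, uniformly in time, where $\tau$ is the time step, $p$ the batch size and $N$ the number of particles. We also determine when the RBM itself flocks for all data. It does so almost surely if and only if $\int^\infty\psi=\infty$. It does so in mean square if and only if $\int_r^{\exp(\delta r)}\psi\to\infty$ as $r\to\infty$ for every $\delta>0$, and the error bound then extends to positions. For $\psi(r)\asymp r^{-\beta}$ with $0\le\beta\le1$, the velocity variance is at most $C\exp(-ct^{1/(1+\beta)})$ uniformly in $N$, $p$ and $\tau$, and this exponent is optimal. The same exponent governs the Boltzmann-type flocking equation of Carrillo, Fornasier, Rosado and Toscani. The proofs combine moments of arbitrarily high order with a time-varying effective region.
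\end{abstract}

\keywords{Cucker--Smale model, random batch method, stochastic flocking, uniform error estimate, Povzner equation}
\subjclass[2020]{65C35, 34F05, 82C22, 35Q20}

\maketitle

\section{Introduction}\label{sec:1}

Bird flocks, fish schools and teams of robots settle on a common velocity although no member is in charge. The most studied description of this behavior is the Cucker--Smale (CS) model \cite{CS}, which has been analyzed at the particle, kinetic and hydrodynamic levels \cite{CFRT,HKZ,HL,HT}. For $N$ particles with states $(x_i,v_i)\in\R^{2d}$, it reads
\begin{equation}\label{CS}
\dot x_i=v_i,\qquad \dot v_i=F_i(x,v):=\frac1{N-1}\sum_{j\ne i}\psi(|x_j-x_i|)(v_j-v_i).
\end{equation}
The standard communication weights are
\begin{equation}\label{power}
\psi(r)=\frac{\kappa}{(1+r^2)^{\beta/2}},\qquad \kappa>0,\quad\beta\ge0.
\end{equation}
All solutions of \eqref{CS} flock exactly when $\psi$ is not integrable, that is, for $\beta\le1$ \cite{HL}.

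One evaluation of the forces in \eqref{CS} costs $O(N^2)$ operations. The random batch method (RBM) of Jin, Li and Liu \cite{JLL} lowers this cost to $O(pN)$. Set $t_m=m\tau$ and $I_m=[t_m,t_{m+1})$. At each time $t_m$, independently of the past, the particles are divided uniformly at random into batches of size $p$. Let $A^m=(a^m_{ij})$, where $a_{ij}^m=1/(p-1)$ if $i\ne j$ share a batch and $a_{ij}^m=0$ otherwise. The RBM system is
\begin{equation}\label{RB}
\dot X_i=V_i,\qquad \dot V_i=F_i^m(X,V):=\sum_{j}a^m_{ij}\psi(|X_j-X_i|)(V_j-V_i),\qquad t\in I_m,
\end{equation}
with the same initial data $(x^0,v^0)$ as \eqref{CS}. It is also a model in its own right, in which each agent consults only a few randomly chosen others.

Flocking is a long-time phenomenon, so error bounds that grow with time are of little use. Ha, Jin, Kim and Ko \cite{HJKK} obtained the first uniform-in-time error estimate for \eqref{RB}, and it was refined in \cite{JWW} and used for the mean-field limit in \cite{WL}. These estimates assume $\inf\psi>0$. As the survey \cite{JL} observes, this covers only $\beta=0$ in \eqref{power}. For $0<\beta<1$, flocking of \eqref{RB} was shown in \cite{HJKK}, but at a rate that degenerates as $N\to\infty$. This leaves two questions.
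\begin{itemize}
\item (Q1): For which decaying weights does the RBM flock uniformly in $N$, and how fast?
\item (Q2): Does the RBM approximate the CS model uniformly in time and in $N$ when the weight decays?
\end{itemize}
We settle both. Throughout, we work in the center-of-mass frame and write
\[
\cE(t):=\E\Big[\frac1N\sum_i|V_i(t)|^2\Big],\qquad \eps:=\tau\Big(\frac1{p-1}-\frac1{N-1}\Big).
\]

\begin{definition}[Stochastic flocking]
A solution of \eqref{RB} flocks almost surely if, with probability one, $\max_i|V_i(t)|\to0$ and $\sup_t\max_i|X_i(t)|<\infty$. It flocks in mean square if $\cE(t)\to0$ and $\sup_t\E[\frac1N\sum_i|X_i(t)|^2]<\infty$.
\end{definition}

There are three obstacles. First, a run of unlucky batches can carry particles arbitrarily far apart, so there is no deterministic bound on the diameter and no positive lower bound on the weights. Second, the decay of velocities and the confinement of positions each depend on the other. Third, an estimate that is uniform in $N$ must tolerate a small fraction of stray particles, and these pass their momentum on to the rest.

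Our starting point is the combination of high moments with a time-varying effective region. It was developed by Ha and Wang \cite{HW} for kinetic data with unbounded support, and by Ha, Wang, Wu and Zeng \cite{HWWZ} for the CS model with delay and Brownian noise. Those works use a prescribed radius and require $\beta<1$. We add two ingredients. We compare $V$ with an auxiliary velocity whose weights are raised to a deterministic floor, and whose $L^q$ norm contracts at a rate independent of $q$. We then let the radius follow the differential system of Ha and Liu \cite{HL}. Since $q$ may grow with time, the fraction of stray particles becomes exponentially small.

For (Q1), the answer is governed by the tail conditions
\begin{align}
&\int_0^\infty\psi(s)\dd s=\infty,\tag{T1}\label{T1}\\
&\lim_{r\to\infty}\int_r^{e^{\delta r}}\psi(s)\dd s=\infty\quad\text{for every }\delta>0,\tag{T2}\label{T2}\\
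&\psi(r)\ge\frac{c_0}{1+r}\quad\text{for some }c_0>0,\tag{T3}\label{T3}
\end{align}
which satisfy \eqref{T3}$\Rightarrow$\eqref{T2}$\Rightarrow$\eqref{T1}. Flocking for all data holds almost surely exactly under \eqref{T1}, and in mean square exactly under \eqref{T2}. Under \eqref{T3} we find the optimal rate (Theorems \ref{thm:flock} and \ref{thm:sharp}). For (Q2), we prove in particular that for the weights \eqref{power} with $\beta\le1$ and all bounded data,
\[
\sup_{t\ge0}\E\Big[\frac1N\sum_i\big(|X_i(t)-x_i(t)|^2+|V_i(t)-v_i(t)|^2\big)\Big]\le C\eps,
\]
and that the order $\eps$ is exact (Theorem \ref{thm:error}). The method also determines the long-time behavior of the Boltzmann-type equation of \cite{CFRT} (Theorem \ref{thm:boltz}).

Section \ref{sec:2} collects basic estimates, earlier results and the main theorems. Section \ref{sec:3} constructs the auxiliary velocity. Sections \ref{sec:4} and \ref{sec:5} prove the flocking and error estimates, and Section \ref{sec:6} shows that the tail conditions and the rate are sharp. Section \ref{sec:7} treats the Boltzmann-type equation, and Section \ref{sec:8} concludes. Two standard probabilistic lemmas are proved in Appendix \ref{app}.

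\medskip
\noindent\textbf{Gallery of Notations:} We write $[N]=\{1,\dots,N\}$, and $\cF_m$ is the $\sigma$-field generated by $A^0,\dots,A^{m-1}$. Let $\oP$ be the product of $\bP$ and the uniform probability on $[N]$. A random configuration $Z=(Z_i)_{i\in[N]}$ is regarded as an $\R^d$-valued random variable under $\oP$, with norms
\[
\|Z\|_q:=\Big(\E\Big[\frac1N\sum_i|Z_i|^q\Big]\Big)^{1/q}.
\]
Thus $\cE=\|V\|_2^2$. We call $Z$ centered if $\sum_iZ_i=0$. For real $q\ge2$ we set
\[
\kappa:=\psi(0),\qquad \nu:=\tfrac14e^{-\kappa},\qquad \psi_q:=\min\Big\{\psi,\frac1{5q}\Big\}.
\]
We denote by $\Gamma(t)$ the unique solution of $\Gamma=t\psi(\Gamma)$. It increases to infinity, and $\Gamma(t)\asymp t^{1/(1+\beta)}$ as $t\to\infty$ for \eqref{power}. Unless stated otherwise, $c,C>0$ depend only on $\psi$, on the bounds $R_0,U$ for the data, and on their subscripts. They do not depend on $N$, $p$, $\tau$ or $t$.

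\section{Preliminaries}\label{sec:2}

\subsection{The RBM system}
Each $A^m$ is symmetric and stochastic, has zero diagonal, and satisfies $\E a_{ij}^m=1/(N-1)$ for $i\ne j$. We use the following framework $(\cF)$.
\begin{itemize}
\item $(\cF1)$: $\psi:[0,\infty)\to(0,\infty)$ is nonincreasing and Lipschitz.
\item $(\cF2)$: $p\ge2$ divides $N$, and $0<\tau\le1$.
\item $(\cF3)$: $x^0$ and $v^0$ are deterministic and centered, $|x_i^0|\le R_0$, and $|v_i^0|\le U$ with $U>0$.
\end{itemize}
Centering is achieved by a Galilean transformation. Any fixed upper bound on $\tau$ reduces to $1$ by rescaling time.

\begin{lemma}\label{lem:prop}
Let $(a_{ij})$ be symmetric and stochastic with zero diagonal, and let $b_{ij}=b_{ji}$ be continuous functions of time with values in $[0,\kappa]$. The propagator $P=P(t,s)$ of
\[
\dot Z_i=\sum_ja_{ij}b_{ij}(t)(Z_j-Z_i)
\]
is doubly stochastic. If $0\le t-s\le1$, then $P_{ii}\ge e^{-\kappa}$ and $P_{ij}\ge e^{-\kappa}a_{ij}\int_s^tb_{ij}$ for $i\ne j$.
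\end{lemma}
\begin{proof}
The matrix $G(t)$ of the system has zero row and column sums, and $G+\kappa I$ has nonnegative entries. Hence every term of the Peano--Baker series
\[
e^{\kappa(t-s)}P=I+\int_s^t(G+\kappa I)+\cdots
\]
is nonnegative. The first two terms give the lower bounds.
\end{proof}

By Jensen's inequality, doubly stochastic matrices contract every $\ell^q$ norm. Hence \eqref{CS} and \eqref{RB} are globally solvable, their solutions stay centered, and
\begin{equation}\label{basic}
|v_i(t)|,\,|V_i(t)|\le U,\qquad t\mapsto\|V(t)\|_q\ \text{ is nonincreasing for all }q\ge1.
\end{equation}
The next lemma is a form of the flocking estimate of \cite{HL}.

\begin{lemma}\label{lem:CS}
Let $(x,v)$ solve \eqref{CS}, and let $\Phi(t,s)$ be the propagator of $\dot Z=F(x(t),Z)$. Suppose that
\begin{equation}\label{diam}
\sup_{t\ge0}\max_{i,j}|x_i(t)-x_j(t)|\le D,
\end{equation}
and put $\lambda=\psi(D)$. Then $|v_i(t)|\le Ue^{-\lambda t}$, and $\|\Phi(t,s)Z\|_q\le e^{-\lambda(t-s)}\|Z\|_q$ for centered $Z$. Moreover, \eqref{diam} holds whenever $\int_{2R_0}^D\psi\ge2U$.
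\end{lemma}
\begin{proof}
Let $\Delta(t)$ be the diameter of $x(t)$, and write $\psi(|x_i-x_j|)=\psi(\Delta)+b_{ij}$ with $b_{ij}\ge0$. On centered vectors, the first part acts as multiplication by $-\frac N{N-1}\psi(\Delta)$. By Lemma \ref{lem:prop}, $\Phi(t,s)$ therefore contracts each $\ell^q$ norm, $1\le q\le\infty$, by the factor $\exp(-\int_s^t\psi(\Delta))$ on such vectors. This proves the first two assertions.

For the last one, set $a(t)=U\exp(-\int_0^t\psi(\Delta))$ and $r(t)=2R_0+2\int_0^ta$. Then $\Delta\le r$, so $\dot a\le-\frac12\psi(r)\dot r$. Thus $\int_{2R_0}^{r(t)}\psi<2U$, which gives $r(t)<D$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $q\ge2$, and let $Y,Z$ be $\R^d$-valued random variables in $L^q$ of some probability space. If $\E[Z\mid Y]=0$, then
\[
\|Y+Z\|_q^2\le\|Y\|_q^2+(q-1)\|Z\|_q^2.
\]
Consequently, $\|\sum_kZ_k\|_q^2\le(q-1)\sum_k\|Z_k\|_q^2$ for martingale differences $Z_k$.
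\end{lemma}

\begin{lemma}\label{lem:sample}
Let $p\le N/2$ and $q\ge2$. Fix $i$ and deterministic vectors $(z_j)_{j\ne i}$ with average $\bar z$. Then $\zeta=\sum_{j\ne i}a^m_{ij}z_j-\bar z$ has mean zero, and
\[
\E|\zeta|^2=\frac{\eps}{\tau}\cdot\frac1{N-2}\sum_{j\ne i}|z_j-\bar z|^2,\qquad
\E|\zeta|^q\le\Big(\frac{4q}{p-1}\Big)^{q/2}\frac1{N-1}\sum_{j\ne i}|z_j|^q.
\]
\end{lemma}

Lemma \ref{lem:smooth} is the $2$-smoothness of $L^q$ \cite{P,R}, and Lemma \ref{lem:sample} is a fact about sampling without replacement \cite{S}. Both are proved in Appendix \ref{app}.

\subsection{Previous results}
We recall the following for comparison only.

\begin{theorem}[\cite{HJKK,JWW}]\label{thm:old}
\hfill
\begin{enumerate}
\item[(i)] If $\psi$ decays no faster than $r^{-\beta}$ with $0\le\beta<1$, then \eqref{RB} flocks in mean square, and $\cE(t)$ decays at least like $\exp(-c_{N,p}t^{1-\beta})$, where $c_{N,p}$ is of order $p/N$ \cite{HJKK}.
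\item[(ii)] If $\inf\psi>0$, then $\|V(t)-v(t)\|_2^2\le C(\eps+\tau^2+e^{-ct})$ \cite{HJKK}. In this case $\cE(t)\le Ce^{-ct}$, and the error bound improves to $C(\eps+\tau^2)e^{-ct}$ \cite{JWW}.
\end{enumerate}
\end{theorem}

\begin{remark}
A remark in \cite{JWW} suggests trading the assumption $\inf\psi>0$ for the flocking condition of \cite{HL} on the initial data. Theorem \ref{thm:sharp} shows that the conclusions do not survive this exchange. Under that condition the RBM need not flock, and when it does flock, $\cE$ need not decay exponentially.
\end{remark}

\subsection{Main results}
We assume $(\cF)$ in the next three theorems.

\begin{theorem}[Flocking]\label{thm:flock}
\hfill
\begin{enumerate}
\item[(i)] Under \eqref{T1}, system \eqref{RB} flocks almost surely. Moreover, $\cE(t)$ is bounded by a function that depends only on $\psi,R_0,U$ and tends to zero.
\item[(ii)] Under \eqref{T2}, for all $q,k\ge1$,
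\[
\|V(t)\|_q\le C_{q,k}(1+t)^{-k},\qquad \Big\|\sup_{t\ge0}|X(t)|\Big\|_q\le C_q.
\]
\item[(iii)] Under \eqref{T3}, for all $r,t\ge0$,
\[
\oP\Big(\sup_{s\ge0}|X(s)|>r\Big)\le Ce^{-cr},\qquad \cE(t)\le U\|V(t)\|_1\le Ce^{-c\Gamma(t)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}[Proof strategy]
The full proof is in Sections \ref{sec:3} and \ref{sec:4}.

\step{Step A.} We raise all weights to a deterministic level $\omega(t)\le1/(5q)$. The resulting linear system contracts in $L^q$ at rate $\nu\omega$.

\step{Step B.} The raised and true weights agree inside the effective region. The fraction of particles outside it stays below $Ce^{-cq}$ until the velocities have fallen to size $e^{-cq}$.

\step{Step C.} We choose $q$ as a function of $t$ according to the tail of $\psi$.
\end{proof}

\begin{theorem}[Uniform error]\label{thm:error}
Suppose the solution of \eqref{CS} satisfies \eqref{diam}, and let $q\ge2$.
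\begin{enumerate}
\item[(i)] We have $\sup_{t\ge0}\|V(t)-v(t)\|_q\le C_{q,D}\sqrt\eps$.
\item[(ii)] Under \eqref{T2},
\[
\Big\|\sup_{t\ge0}|X(t)-x(t)|\Big\|_q\le\int_0^\infty\|V(t)-v(t)\|_q\dd t\le C_q\sqrt\eps.
\]
\item[(iii)] If $\|v^0\|_2\ge u>0$, then $\sup_{t\ge0}\|V(t)-v(t)\|_2\ge c_u\sqrt\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof strategy]
The full proof is in Section \ref{sec:5}.

\step{Step A.} Gr\"onwall's inequality up to a time of order $\log(1/\eps)$, together with \eqref{basic}, gives an error $O(\eps^\gamma)$ in every $L^q$ for some $\gamma>0$.

\step{Step B.} Duhamel's formula along the CS flow bounds the error in $L^q$ by $\sqrt\eps$ plus the square of the error in $L^{2q}$. Finitely many iterations reach the order $\sqrt\eps$.
\end{proof}

\begin{theorem}[Sharpness]\label{thm:sharp}
Fix $\tau$ and a unit vector $\mathbf e$. Take $N=4$, $p=2$, $x^0=0$ and $v^0=U(\mathbf e,\mathbf e,-\mathbf e,-\mathbf e)$.
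\begin{enumerate}
\item[(i)] If \eqref{T1} fails, then for every $U>0$ the velocities fail to align with positive probability.
\item[(ii)] If \eqref{T2} fails, there is $U>0$ for which the CS solution flocks, while
\[
\sup_{t\ge0}\|X(t)\|_2=\sup_{t\ge0}\|X(t)-x(t)\|_2=\infty.
\]
\item[(iii)] For every $\psi$, we have $\cE(t)\ge c\,e^{-C_\tau\Gamma(t)}$.
\end{enumerate}
\end{theorem}

Finally, we consider the dissipative Povzner-type equation from which the kinetic CS equation was derived in \cite{CFRT}; see \cite{AP} for its use in simulation. In weak form, for probability measures $f_t$ on $\R^{2d}$,
\begin{equation}\label{Bo}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int\varphi\dd f_t&=\int v\cdot\nabla_x\varphi\dd f_t+\frac1\tau\iint\big[\varphi(x,v^*)-\varphi(x,v)\big]\dd f_t(x,v)\dd f_t(x',v'),\\
v^*&=v+\tau\psi(|x-x'|)(v'-v).
\end{aligned}
\end{equation}
Section \ref{sec:7} recalls how its solution is represented as the law of a process $(X(t),V(t))$. For this process, $\oP$ is the underlying probability and $\cE(t)=\int|v|^2\dd f_t$.

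\begin{theorem}[Boltzmann-type equation]\label{thm:boltz}
Assume $(\cF1)$ and $0<\tau\le\min\{1,1/(2\kappa)\}$. Let $f_0$ have zero mean velocity and support in $\{|x|\le R_0,\ |v|\le U\}$.
\begin{enumerate}
\item[(i)] The bound on $\cE$ in Theorem \ref{thm:flock}(i), and assertions (ii) and (iii) of that theorem, hold for \eqref{Bo}.
\item[(ii)] If $\psi$ is given by \eqref{power} with $0<\beta\le1$ and $\cE(0)>0$, then $-\log\cE(t)\asymp t^{1/(1+\beta)}$ as $t\to\infty$. The implied constants may depend on $f_0$ and $\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item Theorem \ref{thm:flock} needs no smallness of the step or the data. Compared with Theorem \ref{thm:old}(i), it removes the dependence on $N$, raises the exponent from $1-\beta$ to $1/(1+\beta)$, and includes $\beta=1$.
\item Under \eqref{T1}, hypothesis \eqref{diam} holds for all data by Lemma \ref{lem:CS}. Theorem \ref{thm:error}(i) also covers integrable weights whenever the CS solution flocks. The term $\tau^2$ of Theorem \ref{thm:old}(ii) is absent.
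\item Condition \eqref{T2} holds for tails such as $1/(r\log r)$, but it is stronger than \eqref{T1}. Let $b_1=1$, $b_{k+1}=\exp(2b_k^2)$ and $\psi(r)=\sum_kb_k^{-1}e^{-r/b_k}$. Then \eqref{T1} holds, while for $r=b_k^2$ we have $\int_r^{e^r}\psi\le ke^{-b_k}+2e^{-r}\to0$.
\item Markou \cite{M} found the exponent $1/(1+\beta)$, for $\beta<1$, in the deterministic kinetic CS equation with exponential spatial tails in the initial data. Here the data are compactly supported, and the tails are created by the random interactions. Section \ref{sec:4.4} balances tails against dissipation as in \cite{M}.
\item Theorem \ref{thm:boltz}(ii) contrasts with the kinetic CS equation, whose compactly supported solutions align exponentially fast \cite{CFRT}.
\end{enumerate}
\end{remark}

\section{Auxiliary velocity and effective region}\label{sec:3}

We first show that a single step contracts all $L^q$ norms at a common rate, provided the interaction is weak compared with $1/q$.

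\begin{lemma}\label{lem:step}
Let $q\ge2$ and $0\le\theta\le1/(5q)$. Let $Z$ be deterministic and centered, and let $A=A^m$. Suppose that $P$ is a random doubly stochastic matrix with $P\ge e^{-\kappa}Q$ entrywise, where $Q=(1-\theta)I+\theta A$. Then
\[
\|PZ\|_q\le(1-\nu\theta)\|Z\|_q.
\]
\end{lemma}
\begin{proof}
Since $Z$ is centered, $\E(AZ)_i=-Z_i/(N-1)$. Thus $\xi=AZ+Z/(N-1)$ satisfies $\E\xi_i=0$ for each $i$, and $\|\xi\|_q\le2\|Z\|_q$. We apply Lemma \ref{lem:smooth} under $\oP$ to
\[
QZ=\Big(1-\frac{N\theta}{N-1}\Big)Z+\theta\xi
\]
and obtain
\[
\|QZ\|_q^2\le\big((1-\theta)^2+4(q-1)\theta^2\big)\|Z\|_q^2\le(1-\theta)\|Z\|_q^2.
\]
By hypothesis, $P=e^{-\kappa}Q+(1-e^{-\kappa})P'$ with $P'$ doubly stochastic. Therefore
\[
\|PZ\|_q\le\Big(e^{-\kappa}\big(1-\tfrac\theta2\big)+1-e^{-\kappa}\Big)\|Z\|_q\le(1-\nu\theta)\|Z\|_q.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:comp}
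Let $q\ge2$, and let $\rho,\omega,\ell$ be deterministic, continuous, nonnegative functions of time with $\omega\le\psi_q(2\rho)$. There is a process $W$ with $|W|\le U$ such that
\begin{align}
\|W(t)\|_q&\le2U\exp\Big(-\nu\int_0^t\omega\Big),\label{Wq}\\
\|V(t)-W(t)\|_1&\le\int_0^t\omega\Big(4\ell\,\oP(|X|>\rho)+2\big\|(|W|-\ell)_+\big\|_1\Big)\dd s.\label{VW}
\end{align}
\end{proposition}
\begin{proof}
Write $\psi_{ij}=\psi(|X_i-X_j|)$ along the solution of \eqref{RB}. We define $W$ by the linear system
\[
\dot W_i=\sum_ja^m_{ij}\max\{\psi_{ij},\omega\}(W_j-W_i)\quad\text{on }I_m,\qquad W(0)=v^0.
\]
By Lemma \ref{lem:prop}, $W$ is centered, $|W|\le U$, and $\|W\|_q$ is nonincreasing.

\step{Step A (Derivation of \eqref{Wq}).} Let $\theta_m=\int_{I_m}\omega\le1/(5q)$. By Lemma \ref{lem:prop}, the propagator over $I_m$ satisfies the hypothesis of Lemma \ref{lem:step} with $\theta=\theta_m$. Since $W(t_m)$ is $\cF_m$-measurable, we may apply that lemma conditionally on $\cF_m$. This gives
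\[
\|W(t_{m+1})\|_q\le e^{-\nu\theta_m}\|W(t_m)\|_q.
\]
Monotonicity and $e^{\nu\theta_m}\le2$ handle the times between grid points.

\step{Step B (Derivation of \eqref{VW}).} The difference $Y=V-W$ satisfies $Y(0)=0$ and
\[
\dot Y_i=\sum_ja^m_{ij}\psi_{ij}(Y_j-Y_i)-\sum_ja^m_{ij}(\omega-\psi_{ij})_+(W_j-W_i).
\]
Let $\chi_i$ be the indicator of $\{|X_i|>\rho\}$. If $\chi_i=\chi_j=0$, then $\psi_{ij}\ge\psi(2\rho)\ge\omega$. Hence
\begin{equation}\label{defect}
(\omega-\psi_{ij})_+|W_j-W_i|\le\omega\Big(2\ell(\chi_i+\chi_j)+(|W_i|-\ell)_++(|W_j|-\ell)_+\Big).
\end{equation}
We average \eqref{defect} with the doubly stochastic weights $a_{ij}^m$. Duhamel's formula and the $\ell^1$ contraction of the propagator then give \eqref{VW}.
\end{proof}

\section{Stochastic flocking}\label{sec:4}

We now prove Theorem \ref{thm:flock}. Let $S(t)=\int_0^t|V(s)|\dd s$, so that $|X(t)|\le R_0+S(t)$. Apart from the almost-sure assertion in Section \ref{sec:4.2}, we use only this inequality, the properties \eqref{basic} of $V$, and Proposition \ref{prop:comp}.

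\subsection{Confinement to the effective region}
Assume \eqref{T1}. Since $\psi_q\ge\min\{1,1/(5q\kappa)\}\psi$, the weight $\psi_q$ is not integrable. We may therefore define $D_q<\infty$ by
\[
\int_{2R_0}^{D_q}\psi_q(r)\dd r=L+1,\qquad L:=\frac{12U}\nu.
\]

\begin{proposition}\label{prop:key}
For each $q\ge2$ there is a deterministic time $T_q\le qD_q$ such that
\[
\sup_{t\ge T_q}\|V(t)\|_1\le Ce^{-cq},\qquad \oP\big(S(T_q)>D_q\big)\le Ce^{-cq}.
\]
The constants $c$ and $C$ do not depend on $q$.
\end{proposition}
\begin{proof}
\step{Step A (Choice of the region).} Let $(\alpha,\rho)$ solve
\[
\dot\alpha=-\nu\psi_q(2\rho)\alpha,\qquad\dot\rho=3\alpha,\qquad\alpha(0)=2U,\quad\rho(0)=R_0,
\]
and set $\omega=\psi_q(2\rho)$. This system conserves
\[
\alpha+\frac\nu6\int_{2R_0}^{2\rho}\psi_q=2U.
\]
Hence $\int_{2R_0}^{2\rho}\psi_q<L$, and so $\int_{2\rho}^{D_q}\psi_q>1$. Since $\psi_q$ is nonincreasing, it follows that
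\begin{equation}\label{floor}
2\rho(t)<D_q,\qquad\omega(t)\ge1/D_q.
\end{equation}
Let $W$ be given by Proposition \ref{prop:comp} with $\ell=2\alpha$. Then \eqref{Wq} reads $\|W(t)\|_q\le\alpha(t)$.

\step{Step B (Fraction of stray particles).} Put
\[
\eta(t)=\sup_{s\le t}\|V(s)-W(s)\|_1,\qquad J(t)=\int_0^t\alpha\ge t\alpha(t).
\]
We have $\rho=R_0+3J$, and $\|\int_0^t|W|\|_q\le J(t)$ by Minkowski's inequality. Markov's inequality, used in $L^q$ and in $L^1$, yields
\begin{equation}\label{stray}
\begin{aligned}
\oP(|X(t)|>\rho(t))&\le\oP(S(t)>3J(t))\\
&\le\oP\Big(\int_0^t|W|>2J(t)\Big)+\oP\Big(\int_0^t|V-W|>J(t)\Big)\le2^{-q}+\frac{\eta(t)}{\alpha(t)}.
\end{aligned}
\end{equation}

\step{Step C (Closing the estimate).} Since $(|W|-2\alpha)_+\le(2\alpha)^{1-q}|W|^q$, we have
\[
\|(|W|-2\alpha)_+\|_1\le2^{1-q}\alpha.
\]
We insert this bound and \eqref{stray} into \eqref{VW}, and use $\int_0^\infty\omega\alpha\le2U/\nu$:
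\[
\eta(t)\le\int_0^t\omega\big(12\cdot2^{-q}\alpha+8\eta\big)\dd s\le2L\,2^{-q}+8\int_0^t\omega\eta\dd s.
\]
Gr\"onwall's inequality gives $\eta(t)\le2L\,2^{-q}\exp(8\int_0^t\omega)$.

Define $T_q$ by $\int_0^{T_q}\omega=q/20$. By \eqref{floor}, $T_q\le qD_q$. Since $\log2-2/5>1/4$ and $\nu\le1/4$,
\[
\alpha(T_q)=2Ue^{-\nu q/20},\qquad\eta(T_q)\le2Le^{-q/4},\qquad\frac{\eta(T_q)}{\alpha(T_q)}\le\frac LUe^{-q/5}.
\]
The first assertion follows from $\|V\|_1\le\alpha+\eta$ and \eqref{basic}. The second follows from \eqref{stray} and $3J<D_q$.
\end{proof}

\subsection{Non-integrable weights}\label{sec:4.2}
Proposition \ref{prop:key} gives $\cE(t)\le Ce^{-cq}$ for $t\ge qD_q$. As $q$ is arbitrary, this is the uniform bound in (i).

For almost-sure flocking, set
\[
\sigma_m=\Big(\sum_i|V_i(t_m)|^2\Big)^{1/2},\qquad r_{-1}=2R_0,\qquad r_m=r_{m-1}+2\tau\sigma_m.
\]
The sequence $\sigma_m$ is nonincreasing, and $r_m$ is $\cF_m$-measurable. On $I_m$, all speeds are at most $\sigma_m$ and all distances are at most $r_m$. We apply Lemmas \ref{lem:prop} and \ref{lem:step} conditionally on $\cF_m$, with $q=2$ and $\theta=\tau\psi_2(r_m)$:
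\[
\E[\sigma_{m+1}\mid\cF_m]\le\big(1-\nu\tau\psi_2(r_m)\big)\sigma_m.
\]
Let $r_\infty=\lim r_m$. Summing over $m$ and using $r_m-r_{m-1}\le2\sigma_0$, we obtain
\[
\E\int_{2R_0}^{r_\infty}\psi_2(r+2\sigma_0)\dd r\le\E\sum_{m\ge0}2\tau\sigma_m\psi_2(r_m)\le\frac{2\sigma_0}\nu.
\]
By \eqref{T1}, $r_\infty<\infty$ almost surely. Thus the diameter is bounded and $\sigma_m\to0$, which proves (i).

\subsection{Mean-square flocking}
Assume \eqref{T2} and fix $\delta>0$. We claim that $D_q\le e^{\delta q}$ for all large $q$. Let $K=5(L+2)$ and $q\ge R_0$.

If $\psi(Kq)\ge1/(5q)$, then $\int_{2R_0}^{Kq}\psi_q=(Kq-2R_0)/(5q)\ge L+1$, so $D_q\le Kq$. Otherwise $\psi_q=\psi$ on $[Kq,\infty)$. In that case \eqref{T2}, with $\delta/K$ in place of $\delta$, gives $\int_{Kq}^{e^{\delta q}}\psi_q\ge L+1$ for large $q$. This proves the claim.

For large $t$, the choice $q=(\log t)/(2\delta)$ therefore satisfies $qD_q\le t$. Proposition \ref{prop:key} yields $\|V(t)\|_1\le Ct^{-c/(2\delta)}$. Since $\delta$ is arbitrary and $\|V\|_q^q\le U^{q-1}\|V\|_1$ for every $q\ge1$, the velocity bound in (ii) follows. The position bound follows from $\|S(\infty)\|_q\le\int_0^\infty\|V\|_q$.

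\subsection{The optimal rate}\label{sec:4.4}
Assume \eqref{T3}. Then $\psi_q(r)\ge c/(q+r)$, and integration gives $D_q\le K'q$ with $K'=K'(\psi,R_0,U)$. Taking $q=\sqrt{t/K'}$ in Proposition \ref{prop:key}, we find $\|V(t)\|_1\le Ce^{-c\sqrt t}$.

For $t\ge T_q$, we take the geometric mean of this bound and the bound $Ce^{-cq}$, and integrate in time. This gives $\|S(\infty)-S(T_q)\|_1\le Ce^{-cq}$. By Markov's inequality and Proposition \ref{prop:key},
\[
\oP\big(S(\infty)>K'q+1\big)\le Ce^{-cq},\qquad q\ge2.
\]
This is the tail bound in (iii).

Now fix $t$ and put $r=\Gamma(t)$. We apply Proposition \ref{prop:comp} with
\[
q=2,\qquad\rho\equiv r/2,\qquad\ell\equiv U,\qquad\omega\equiv c_1\psi(r),\qquad c_1=\min\{1,1/(10\kappa)\}.
\]
Since $t\psi(r)=r$ and $|W|\le U$, the tail bound gives
\[
\|V(t)\|_1\le2Ue^{-\nu c_1r}+Cre^{-cr}\le Ce^{-c\Gamma(t)},
\]
with a smaller $c$ in the last step. This completes the proof of Theorem \ref{thm:flock}.

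\section{Uniform-in-time error estimate}\label{sec:5}

In this section we prove Theorem \ref{thm:error}, and constants may also depend on $D$. If $p=N$, the two systems coincide. Otherwise $p\le N/2$ and $N\ge4$, and $h=(p-1)^{-1/2}$ satisfies
\[
\tfrac12\tau h^2\le\eps\le\tau h^2\le1.
\]
We write $y=X-x$, $e=V-v$ and $\mu_q(t)=\|V(t)\|_q$.

\subsection{Preparatory estimates}
Let $K_0=2\kappa+4U\operatorname{Lip}\psi$. For $G=F$ or $G=F^m$, and for configurations with speeds at most $U$, Jensen's inequality gives
\begin{equation}\label{lip}
\|G(X,V)-G(X',V')\|_q\le K_0\big(\|X-X'\|_q+\|V-V'\|_q\big).
\end{equation}

\begin{lemma}\label{lem:local}
On $I_m$ we have $\dot V=F(X,V)+n+g$, where $n$ and $g$ are centered and $\cF_{m+1}$-measurable, $\E[n(t)\mid\cF_m]=0$, and
\[
\|n(t)\|_q\le C_qh\,\mu_q(t_m),\qquad\|g(t)\|_q\le C_qh\,(t-t_m)\,\mu_q(t_m).
\]
\end{lemma}
\begin{proof}
Let $(\hat X,\hat V)$ solve \eqref{CS} on $I_m$ with data $(X,V)(t_m)$. It is $\cF_m$-measurable, and $\|\hat V\|_q\le\mu_q(t_m)$. Set
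\[
n=(F^m-F)(\hat X,\hat V),\qquad g=(F^m-F)(X,V)-n.
\]
Both are centered by symmetry of the weights. We apply Lemma \ref{lem:sample} conditionally on $\cF_m$, with $z_j=\psi(|\hat X_j-\hat X_i|)(\hat V_j-\hat V_i)$. This proves the assertions about $n$. Next,
\[
\frac{\mathrm d}{\mathrm dt}(V-\hat V)=F^m(X,V)-F^m(\hat X,\hat V)+n.
\]
By \eqref{lip} and Gr\"onwall's inequality, $\|X-\hat X\|_q+\|V-\hat V\|_q\le C_qh(t-t_m)\mu_q(t_m)$. Another use of \eqref{lip} bounds $g$.
\end{proof}

Let $J_m=I_m\cap[0,t]$ and $\vartheta(t)=(t\min\{t,\tau\})^{1/2}$. Then
\begin{equation}\label{Jm}
\tfrac12\vartheta(t)^2\le\sum_m|J_m|^2\le\vartheta(t)^2.
\end{equation}
The integrals $\int_{J_m}n$ are martingale differences. Hence Lemmas \ref{lem:smooth} and \ref{lem:local} give
\begin{equation}\label{ng}
\Big\|\int_0^tn\Big\|_q\le C_qh\vartheta(t),\qquad\Big\|\int_0^tg\Big\|_q\le C_qh\,t\,\vartheta(t).
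\end{equation}
Moreover, $\dot y=e$ and
\begin{equation}\label{eint}
e(t)=\int_0^t\big(F(X,V)-F(x,v)\big)+\int_0^tn+\int_0^tg.
\end{equation}
Set $K_1=K_0+3$, which is independent of $q$. By \eqref{lip}, \eqref{ng} and Gr\"onwall's inequality,
\begin{equation}\label{finite}
\|y(t)\|_q+\|e(t)\|_q\le C_qh\vartheta(t)e^{(K_0+2)t}\le C_q\sqrt\eps\,e^{K_1t}.
\end{equation}
Finally, \eqref{basic} and Lemma \ref{lem:CS} show that for $t\ge t'$,
\begin{equation}\label{late}
\|e(t)\|_q\le\mu_q(t')+Ue^{-\lambda t'}\le\|e(t')\|_q+2Ue^{-\lambda t'}.
\end{equation}

\subsection{Upper bounds}
\step{Step A (A rough bound).} Let $\gamma=\lambda/(8K_1)\le1/8$ and $T_0=(4K_1)^{-1}\log(1/\eps)$. We use \eqref{finite} on $[0,T_0]$, and \eqref{late} with $t'=T_0$ afterwards. This gives $\sup_t\|e(t)\|_q\le C_q\eps^{2\gamma}$. Put $T=\eps^{-\gamma}\ge1$ and
\[
\mathcal D_q:=\sup_{t\le T}\|e(t)\|_q+\int_0^T\|e(t)\|_q\dd t.
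\]
Then, for every $q\ge2$,
\begin{equation}\label{rough}
\mathcal D_q\le C_q\eps^\gamma,\qquad\sup_{t\le T}\|y(t)\|_q\le\mathcal D_q,\qquad\int_0^T\mu_q\le\frac U\lambda+\mathcal D_q\le C_q.
\end{equation}

\step{Step B (Duhamel's formula).} We have $\dot e=F(x,e)+H+n+g$, where
\[
H_i=\frac1{N-1}\sum_{j\ne i}\big(\psi(|X_j-X_i|)-\psi(|x_j-x_i|)\big)(V_j-V_i)
\]
is centered. Therefore
\begin{equation}\label{duh}
e(t)=\int_0^t\Phi(t,s)H(s)\dd s+\mathcal M(t),\qquad\mathcal M(t):=\int_0^t\Phi(t,s)(n+g)(s)\dd s.
\end{equation}
Since $|V_j-V_i|\le2Ue^{-\lambda t}+|e_i|+|e_j|$, the inequalities of Jensen and H\"older give
\begin{equation}\label{H}
\|H(t)\|_q\le Ce^{-\lambda t}\|y(t)\|_q+C\|y(t)\|_{2q}\|e(t)\|_{2q}.
\end{equation}

To estimate $\mathcal M$, let $\phi(t)=Ue^{-\lambda t/4}+\mu_q(t/2)$. Distinguishing $t_m\le t/2$ from $t_m>t/2$, we see that
\[
e^{-\lambda(t-t_m)/2}\mu_q(t_m)\le\phi(t)\qquad\text{for }t_m\le t.
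\]
Because $\Phi$ is deterministic, the integrals $\int_{J_m}\Phi(t,s)n(s)\dd s$ are martingale differences. By Lemmas \ref{lem:CS} and \ref{lem:local}, the $m$-th one has norm at most
\[
C_q\tau h\,e^{-\lambda(t-t_m)/2}\phi(t).
\]
The corresponding integral of $g$ obeys the same bound with an extra factor $\tau$. We use Lemma \ref{lem:smooth} for $n$, the triangle inequality for $g$, and $\tau\sum_{t_m\le t}e^{-\lambda(t-t_m)/2}\le C$. This yields
\[
\|\mathcal M(t)\|_q\le C_q(\sqrt\tau h+\tau h)\phi(t)\le C_q\sqrt\eps\,\phi(t).
\]
By \eqref{rough}, we conclude that
\begin{equation}\label{M}
\sup_{t\le T}\|\mathcal M(t)\|_q+\int_0^T\|\mathcal M(t)\|_q\dd t\le C_q\sqrt\eps.
\end{equation}

\step{Step C (Improving the exponent).} Let $\Lambda(t)=\int_0^t\|e\|_q\ge\|y(t)\|_q$. We integrate \eqref{duh} and use Lemma \ref{lem:CS}, \eqref{H} and \eqref{M}. For $t\le T$,
\[
\Lambda(t)\le C_q\sqrt\eps+\frac1\lambda\int_0^t\|H\|_q\le C_q\sqrt\eps+C\mathcal D_{2q}^2+C\int_0^te^{-\lambda s}\Lambda(s)\dd s.
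\]
By Gr\"onwall's inequality, $\Lambda(T)\le C_q(\sqrt\eps+\mathcal D_{2q}^2)$. The same bound then holds for $\int_0^T\|H\|_q$ by \eqref{H}, and for $\sup_{t\le T}\|e\|_q$ by \eqref{duh}. Thus
\[
\mathcal D_q\le C_q\big(\sqrt\eps+\mathcal D_{2q}^2\big),\qquad q\ge2.
\]
If $\mathcal D_q\le C_q\eps^\sigma$ for all $q$, this inequality gives the same statement with $\min\{2\sigma,1/2\}$ in place of $\sigma$. Starting from \eqref{rough}, we reach $\mathcal D_q\le C_q\sqrt\eps$ after finitely many steps.

\step{Step D (Late times).} Since $T=\eps^{-\gamma}$, we have $e^{-\lambda T}\le C\sqrt\eps$. Hence \eqref{late} with $t'=T$ proves (i). Under \eqref{T2}, we may take $D=D(\psi,R_0,U)$ by Lemma \ref{lem:CS}. Theorem \ref{thm:flock}(ii) with $k=1+1/(2\gamma)$ gives
\[
\int_T^\infty\|e\|_q\le\int_T^\infty\big(\mu_q(t)+Ue^{-\lambda t}\big)\dd t\le C_qT^{-1/(2\gamma)}=C_q\sqrt\eps.
\]
Since $\sup_t|y|\le\int_0^\infty|e|$, this proves (ii).

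\subsection{Lower bound}
Let $t\le1$. For each nonempty $J_m$, put
\[
z_{ij}=\int_{J_m}\psi(|\hat X_j-\hat X_i|)(\hat V_j-\hat V_i)\dd s,\qquad\bar z_i=\frac1{N-1}\sum_{j\ne i}z_{ij}.
\]
On $[0,t]$, distances are at most $2R_0+2U$, and $|\hat V_i-v_i^0|\le2\kappa Ut$. Also, the average of $|v_j^0-v_i^0|^2$ over $i\ne j$ is at least $u^2$. Hence, for $t$ small in terms of $\psi,R_0,U,u$,
\begin{equation}\label{zlow}
\Big(\frac1{N(N-1)}\sum_{i\ne j}|z_{ij}|^2\Big)^{1/2}\ge|J_m|\big(\psi(2R_0+2U)u-4\kappa^2Ut\big)\ge c_u|J_m|.
\end{equation}
Since $z_{ji}=-z_{ij}$, the Cauchy--Schwarz inequality gives
\[
2(N-1)\sum_i|\bar z_i|^2=\sum_{i\ne j}(\bar z_i-\bar z_j)\cdot z_{ij}\le\Big(2N\sum_i|\bar z_i|^2\Big)^{1/2}\Big(\sum_{i\ne j}|z_{ij}|^2\Big)^{1/2}.
\]
For $N\ge4$, it follows that
\[
\sum_{i\ne j}|z_{ij}-\bar z_i|^2=\sum_{i\ne j}|z_{ij}|^2-(N-1)\sum_i|\bar z_i|^2\ge\frac13\sum_{i\ne j}|z_{ij}|^2.
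\]
The variance formula of Lemma \ref{lem:sample} and \eqref{zlow} now give $\|\int_{J_m}n\|_2\ge c_uh|J_m|$. By orthogonality and \eqref{Jm}, $\|\int_0^tn\|_2\ge c_uh\vartheta(t)$.

By \eqref{lip}, \eqref{ng} and \eqref{finite}, the other two terms in \eqref{eint} have norm at most $Cht\vartheta(t)$. Therefore
\[
\|e(t)\|_2\ge(c_u-Ct)h\vartheta(t).
\]
We fix $t=t(\psi,R_0,U,u)$ small. Since $h\vartheta(t)\ge ht\sqrt\tau\ge t\sqrt\eps$, this proves (iii).

\section{Sharpness of the tail conditions}\label{sec:6}

We prove Theorem \ref{thm:sharp}. Call the pairing $\{1,2\},\{3,4\}$ pure, and the other two pairings mixed. In a mixed pairing, each of the particles $1,2$ meets one of the particles $3,4$. By uniqueness, the solution keeps the form
\[
X=\tfrac r2(\mathbf e,\mathbf e,-\mathbf e,-\mathbf e),\qquad V=\tfrac z2(\mathbf e,\mathbf e,-\mathbf e,-\mathbf e),
\]
where $r(0)=0$, $z(0)=2U$ and $\dot r=z$. Moreover, $\dot z=0$ during pure steps and $\dot z=-2\psi(r)z$ during mixed steps. Thus $z$ is positive and nonincreasing, and $r$ increases to a limit $r_\infty\le\infty$.

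Let $\Omega_M$ be the event that the first $M$ pairings are pure. It has probability $3^{-M}$. On $\Omega_M$ we have $r(t_M)=r_M:=2U\tau M$, and $z=2U$ on $[0,t_M]$. For $t\ge t_M$,
\begin{equation}\label{four}
z(t)\ge2U-2\int_{r_M}^{r(t)}\psi,\qquad z(t)\ge2Ue^{-2t\psi(r_M)}.
\end{equation}

\step{Proof of (i).} Choose $M$ with $\int_{r_M}^\infty\psi\le U/2$. On $\Omega_M$, \eqref{four} gives $z(t)\ge U$ for all $t$.

\step{Proof of (ii).} Suppose first that \eqref{T1} fails, and take $2U<\int_0^\infty\psi$. The CS solution flocks by Lemma \ref{lem:CS}, while $r(t)\ge Ut$ with positive probability by the proof of (i). This gives the assertion.

Suppose next that \eqref{T1} holds, so that the CS solution flocks for every $U$. It suffices to show that if $\sup_t\|X(t)\|_2<\infty$ for every $U$, then \eqref{T2} holds. By monotone convergence, $\E r_\infty^2\le B_U^2$ for some $B_U<\infty$. Hence there is an outcome in $\Omega_M$ with $r_\infty\le B_U3^{M/2}$. For this outcome $z(t)\to0$, so \eqref{four} gives
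\[
\int_{2U\tau M}^{B_U3^{M/2}}\psi\ge U\qquad\text{for every }M.
\]
Given $\delta>0$, take any $U\ge1/(\delta\tau)$ and put $M=\lceil s/(2U\tau)\rceil\le\delta s/2+1$. Then $2U\tau M\ge s$, and $B_U3^{M/2}\le e^{\delta s}$ for large $s$. Thus
\[
\liminf_{s\to\infty}\int_s^{e^{\delta s}}\psi\ge U.
\]
Letting $U\to\infty$, we obtain \eqref{T2}.

\step{Proof of (iii).} Take $M=\lceil\Gamma(t)/(2U\tau)\rceil$. Then $t\psi(r_M)\le\Gamma(t)$, and \eqref{four} yields $\cE(t)\ge3^{-M}U^2e^{-4\Gamma(t)}$.

\section{The Boltzmann-type equation}\label{sec:7}

Equation \eqref{Bo} has constant collision frequency $1/\tau$, and its gain operator is bilinear and bounded in total variation. Picard iteration of the Duhamel form therefore gives a unique global solution, which satisfies $|v|\le U$ on its support.

This solution is the law of the following process. We draw $(X(0),V(0))$ from $f_0$ and let $\dot X=V$. At each point $s$ of an independent Poisson process of rate $1/\tau$, we draw an independent partner $(X',V')$ from $f_s$ and replace $V$ by
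\[
V^*=(1-b)V+bV',\qquad b=\tau\psi(|X-X'|)\le\tfrac12.
\]
Indeed, the law of this process and $f_t$ solve the same linear equation. The same construction works for any measurable, time-dependent collision rule.

Below, primes denote an independent copy at the current time. Since $b$ is symmetric under exchange of the two copies, $\E V=0$ for all times. By convexity, $\|V\|_q$ is nonincreasing. Thus the properties \eqref{basic} of $V$ hold.

\subsection{Upper bounds}
By the opening paragraph of Section \ref{sec:4}, Theorem \ref{thm:boltz}(i) follows once we verify Proposition \ref{prop:comp} for this process. We add a third component $W$, with $W(0)=V(0)$ and collision rule
\[
W^*=(1-\tilde b)W+\tilde bW',\qquad\tilde b=\max\{b,\theta\},\qquad\theta=\tau\omega(t).
\]
Partners $(X',V',W')$ are now drawn from the current law of the triple. The law of $(X,V)$ is unchanged, $|W|\le U$ and $\E W=0$.

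\step{Derivation of \eqref{Wq}.} The function
\[
a\mapsto|(1-a)W+aW'|^q+|(1-a)W'+aW|^q
\]
is convex and symmetric about $1/2$, so it is nonincreasing on $[0,1/2]$. Also, $\theta\le\tilde b\le1/2$ and $\theta\le1/(5q)$. By exchange symmetry and Lemma \ref{lem:smooth},
\[
\E|W^*|^q\le\E|(1-\theta)W+\theta W'|^q\le(1-\theta)^{q/2}\,\E|W|^q\le\Big(1-\frac{q\theta}4\Big)\E|W|^q.
\]
Since $\frac{\mathrm d}{\mathrm dt}\E|W|^q=\tau^{-1}(\E|W^*|^q-\E|W|^q)$ and $\nu\le1/4$, we obtain \eqref{Wq}.

\step{Derivation of \eqref{VW}.} The difference $Y=V-W$ jumps to
\[
(1-b)Y+bY'-(\theta-b)_+(W'-W).
\]
As $\E[b|Y'|]=\E[b|Y|]$, we have
\[
\frac{\mathrm d}{\mathrm dt}\E|Y|\le\E\big[(\omega-\psi(|X-X'|))_+|W'-W|\big].
\]
The pointwise bound \eqref{defect} now gives \eqref{VW}.

\subsection{Lower bound}
Let $\psi$ be given by \eqref{power} with $0<\beta\le1$. By part (i), there is $c_*>0$ such that
\begin{equation}\label{upB}
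\E|V(s)|\le Ce^{-c_*\Gamma(s)},\qquad\bP(|X(s)|>r)\le Ce^{-c_*r}.
\end{equation}
It remains to show that $\cE(t)\ge ce^{-C\Gamma(t)}$ for large $t$. Here constants may depend on $f_0$ and $\tau$.

Since $\cE(0)>0$, there are a unit vector $\mathbf e$ and $u>0$ such that $\pi_0=\bP(V(0)\cdot\mathbf e\ge u)>0$. Since $\beta>0$, we can fix $K\ge1$ such that $r=K\Gamma(t)$ satisfies $4\psi(r)\le c_*\psi(\Gamma(t))$ for large $t$. Then
\begin{equation}\label{choice}
2s\psi(r)\le\tfrac12c_*\Gamma(s),\qquad0\le s\le t.
\end{equation}
Put $b_0=\tau\psi(r)$ and $s_0=(2r+R_0)/u$. For large $t$ we have $s_0<t$.

Let $\mathcal A$ be the event that $V(0)\cdot\mathbf e\ge u$ and no collision occurs in $[0,s_0]$. It has probability $\pi_0e^{-s_0/\tau}$, and on it $X(s_0)\cdot\mathbf e\ge2r$. Let $s_1<\dots<s_n$ be the collision times in $(s_0,t]$, with partners $(X'_k,V'_k)$. The event
\[
\mathcal B=\Big\{n\le\frac{4t}\tau,\quad\max_k|X_k'|\le r,\quad\sum_{k=1}^nb_0(1-b_0)^{-k}|V_k'|\le\frac u2\Big\}
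\]
is independent of $\mathcal A$.

\step{Step A (Probability of $\mathcal B$).} The first condition fails with probability at most $1/4$. By \eqref{upB}, the second fails with probability at most $C(t/\tau)e^{-c_*r}$, which tends to zero. For the third, a Poisson variable $\mathcal N$ of mean $a$ satisfies $\E(1-b_0)^{-\mathcal N}\le e^{2ab_0}$. Hence \eqref{upB} and \eqref{choice} bound the expectation of the sum by
\[
2\psi(r)\int_{s_0}^te^{2s\psi(r)}\,\E|V(s)|\dd s\le C\psi(r)\int_0^\infty e^{-c_*\Gamma(s)/2}\dd s.
\]
This also tends to zero as $t\to\infty$. Therefore $\bP(\mathcal B)\ge1/2$ for large $t$.

\step{Step B (Motion on $\mathcal A\cap\mathcal B$).} Let $b_k$ be the value of $b$ at the $k$-th collision, and let $\Pi_k=\prod_{l=1}^k(1-b_l)$. As long as $V\cdot\mathbf e>0$ after time $s_0$, we have $X\cdot\mathbf e\ge2r$. Then $|X-X_k'|\ge r$, so $b_k\le b_0$. By induction on $k$,
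\[
\frac{V(s_k)\cdot\mathbf e}{\Pi_k}=V(0)\cdot\mathbf e+\sum_{l=1}^k\frac{b_l\,V_l'\cdot\mathbf e}{\Pi_l}\ge\frac u2.
\]
Consequently,
\[
|V(t)|\ge\frac u2(1-b_0)^{4t/\tau}\ge\frac u2e^{-8t\psi(r)}\ge\frac u2e^{-8\Gamma(t)}.
\]
We conclude that $\cE(t)\ge\frac18\pi_0u^2e^{-s_0/\tau-16\Gamma(t)}\ge ce^{-C\Gamma(t)}$. This proves Theorem \ref{thm:boltz}(ii).

\section{Conclusion}\label{sec:8}

The random batch method reproduces the velocities of every flocking CS solution for all time, with mean-square error of exact order $\eps$ and with no positive lower bound on the weight. Its own flocking has two distinct thresholds: \eqref{T1} in the almost-sure sense and \eqref{T2} in mean square. The second is also the threshold for uniform control of the position error. Rare long excursions slow the decay of the velocity variance to a stretched exponential, and this effect persists for the Boltzmann-type equation. We have not treated unbounded initial data or the variant of the RBM with replacement studied in \cite{JWW}.

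\appendix

\section{Auxiliary technical estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:smooth}}
We may assume $\|Y\|_q>0$. The function $\varphi(s)=\E|Y+sZ|^q$ is convex and of class $C^2$. Also,
\[
\varphi'(0)=q\,\E\big[|Y|^{q-2}Y\cdot Z\big]=0,
\]
so $\varphi\ge\varphi(0)>0$. H\"older's inequality gives
\[
\varphi''\le q(q-1)\E\big[|Y+sZ|^{q-2}|Z|^2\big]\le q(q-1)\varphi^{1-2/q}\|Z\|_q^2.
\]
Since $2/q\le1$,
\[
(\varphi^{2/q})''\le\frac2q\varphi^{2/q-1}\varphi''\le2(q-1)\|Z\|_q^2.
\]
Integrating twice over $[0,1]$ proves the first assertion. The second follows by induction.

\subsection{Proof of Lemma \ref{lem:sample}}
The batch mates $j_1,\dots,j_n$ of $i$, listed in random order, form a sample of size $n=p-1$ drawn without replacement from $N'=N-1$ indices. Thus $\E\zeta=0$. Let $\sigma^2=\frac1{N'}\sum_{j\ne i}|z_j-\bar z|^2$. For $k\ne l$,
\[
\E\big[(z_{j_k}-\bar z)\cdot(z_{j_l}-\bar z)\big]=-\frac{\sigma^2}{N'-1}.
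\]
Hence $\E|\zeta|^2=\frac{\sigma^2}n\big(1-\frac{n-1}{N'-1}\big)$, which is the stated variance formula.

Next, the martingale $M_k=\E[\sum_{l\le n}z_{j_l}\mid j_1,\dots,j_k]$ is given by
\[
M_k=\frac{N'-n}{N'-k}\sum_{l\le k}z_{j_l}+\frac{n-k}{N'-k}N'\bar z.
\]
Its increments are
\[
M_k-M_{k-1}=\frac{N'-n}{N'-k}\big(z_{j_k}-\E[z_{j_k}\mid j_1,\dots,j_{k-1}]\big),
\]
and their $L^q$ norms are at most $2(\frac1{N'}\sum_{j\ne i}|z_j|^q)^{1/q}$. Since $n\zeta=M_n-M_0$, Lemma \ref{lem:smooth} gives the moment bound.

\end{document}
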